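\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\n}{\nabla}
\newcommand{\dt}{\partial_t}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{ath}{Theorem}[section]
\newtheorem{epr}[ath]{Proposition}

\title{Twistor Spinors and Conformally Nearly K\"ahler Cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moroianu and Ornea proved that the Riemannian cylinder over a compact
$5$-manifold has an almost Hermitian structure of type $W_1+W_4$, not of
type $W_4$, exactly when the base is Sasaki-Einstein up to scale. We give a
short proof, which consists in taking an eigenvector of $\partial/\partial t$
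in the space of twistor spinors of the cylinder. Independently, we shorten
the proof of their classification of conformally Einstein cylinders.
\end{abstract}

\maketitle

\section{Introduction}

Sasaki-Einstein $5$-manifolds and strict nearly K\"ahler $6$-manifolds are
both characterized by real Killing spinors, by the work of Friedrich and
Kath \cite{fk}, Grunewald \cite{gru} and B\"ar \cite{ba}. Fern\'andez,
Ivanov, Mu\~noz and Ugarte \cite{fimu} passed from the first geometry to the
second by means of the sine-cone, a metric conformal to the cylinder
$g+dt^2$. Moroianu and Ornea \cite[Theorem 5.1]{mo} then showed that a
cylinder over a compact $5$-manifold can be conformal to a strict nearly
K\"ahler manifold only if its base is Sasaki-Einstein.

Their argument goes through the Einstein equation. It determines the
conformal factor by a discussion of three cases, one of which needs Obata's
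theorem, identifies the metric with a sine-cone, and then studies the $G_2$
holonomy of the cone over this sine-cone. The first step was extended to
general products by Cleyton \cite{cl} and by K\"uhnel and Rademacher
\cite{kr2}.

The purpose of this note is to reach the same result (Theorem \ref{main}
below) without any of these steps. A Killing spinor of a metric conformal to
the cylinder gives a twistor spinor of the cylinder, and the twistor
equation is linear and does not contain the conformal factor. The derivative
in $t$ acts on the finite-dimensional space of its solutions, and is
symmetric by the divergence theorem. An eigenvector with non-zero eigenvalue
is, after rescaling, a parallel spinor on the cone over the base. We never
have to find the conformal factor, and the round sphere needs no separate
treatment.

This argument occupies Section \ref{2}. Section \ref{3} recalls the general
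facts which translate it into almost Hermitian terms; they are quoted in
\cite{mo} as well, or are elementary, and none of them concerns products.
The theorem follows in Section \ref{4}. The classification of conformally
Einstein cylinders \cite[Theorem 2.1]{mo} is thus no longer needed, but since
it is of independent interest we give it a short proof in Section \ref{5}.

Several related ideas occur in the literature. Cleyton mentions twistor
spinors when asking which products are conformally nearly K\"ahler
\cite[Section 1]{cl}. Twistor spinors on products and warped products have
been built from Killing spinors of the factors (see \cite{kr1, le}), and
twistor forms on compact products are reduced to Killing forms in
\cite{ms}. Our passage from an eigenvector to the cone is B\"ar's
correspondence \cite{ba} written conformally, and the converse part of the
theorem is the construction of \cite{fimu} written with spinors. What we
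add is the eigenvector argument, as a replacement for the analysis of the
Einstein equation.

All manifolds are connected and without boundary.

\section{Twistor spinors on cylinders}\label{2}

Let $(N^6,h)$ be a Riemannian spin manifold. We work with its real spinor
bundle, of rank $8$, and identify vectors with $1$-forms using $h$. Clifford
multiplication by a vector $Z$ is skew-symmetric and has square $-|Z|^2$. A
spinor field $\psi$ is a {\em twistor spinor} if there is a spinor field
$\chi$ with
$$\n_Z\psi=Z\cdot\chi,\qquad\forall\ Z\in TN.$$
It is a {\em Killing spinor} with Killing number $\mu\in\RM$ if
$\chi=\mu\psi$. We use two textbook facts.

First, $(\psi,\chi)$ is parallel for a linear connection on the sum of two
copies of the spinor bundle \cite[Section 1.4, Theorem 4]{bfgk}. Hence the
space $\T$ of twistor spinors is finite-dimensional, and a twistor spinor
which vanishes on a non-empty open set is zero.

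Second, the spinor bundle of $e^{2f}h$ can be identified with that of $h$ in
such a way that its Clifford multiplication is $e^fZ\cdot\psi$ and its
covariant derivative is
$\n_Z\psi-\frac12Z\cdot df\cdot\psi-\frac12Z(f)\psi$, see
\cite[Proposition 1.3.10]{gi}. Hence $e^{f/2}\psi$ is a Killing spinor of
$e^{2f}h$ with Killing number $\mu$ if and only if
\begin{equation}\label{conf}
\n_Z\psi=Z\cdot\big(\mu e^f\psi+\tfrac12\,df\cdot\psi\big),
\qquad\forall\ Z\in TN.
\end{equation}

The {\em cone} over a Riemannian manifold $(M,g)$ is
$(M\times\RM^+,r^2g+dr^2)$. For $c\neq0$, the substitution $r=e^{-ct}/|c|$
identifies the cone over $(M,c^2g)$ with $(M\times\RM,e^{-2ct}(g+dt^2))$.

\begin{ath}\label{spin}
Let $(M^5,g)$ be a compact Riemannian manifold, and let the cylinder
$(N,h):=(M\times\RM,g+dt^2)$ be endowed with a spin structure.
\begin{enumerate}
\item[(i)] If some metric $e^{2f}h$ has a non-zero Killing spinor with
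Killing number $\mu\neq0$, then the cone metric $e^{-2ct}h$ has a non-zero
parallel spinor for some constant $c\neq0$.
\item[(ii)] If the cone metric $e^{-2t}h$ has a non-zero parallel spinor,
then $(\cosh t)^{-2}h$ has a non-zero Killing spinor with Killing number
$-\frac12$.
\end{enumerate}
\end{ath}

\begin{proof}
We write $\psi':=\n_{\dt}\psi$, and denote by $X$ a vector field on $M$,
viewed as a $t$-independent field on $N$.

(i) Taking $Z=\dt$ in the twistor equation gives $\chi=-\dt\cdot\psi'$. So
$\T$ is the space of solutions of
\begin{equation}\label{tw}
\n_X\psi=\dt\cdot X\cdot\psi',\qquad\forall\ X.
\end{equation}
As $h$ is a product metric, $\n_{\dt}$ commutes with $\n_X$ and with Clifford
multiplication by $X$ and $\dt$. Therefore $\psi\mapsto\psi'$ is an
endomorphism of $\T$.

This endomorphism is symmetric for the scalar product
$\int_{M\times[0,1]}\langle\psi,\varphi\rangle$ on $\T$. Indeed, let $(e_i)$
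be a local orthonormal frame of $M$. Each $\dt\cdot e_i$ acts on spinors as
an isometry with square $-1$. For $\psi,\varphi\in\T$, equation \eqref{tw}
thus shows that the $1$-form
$X\mapsto\langle\dt\cdot X\cdot\psi,\varphi\rangle$ on the slice
$M\times\{t\}$ has divergence
$$\sum_{i=1}^5\Big(\langle\dt\cdot e_i\cdot\n_{e_i}\psi,\varphi\rangle
+\langle\dt\cdot e_i\cdot\psi,\n_{e_i}\varphi\rangle\Big)
=-5\langle\psi',\varphi\rangle+5\langle\psi,\varphi'\rangle,$$
and this integrates to zero since the slice is compact.

The endomorphism is also non-zero. To see this, write the given Killing
spinor as $e^{f/2}\psi$. By \eqref{conf} we have $\psi\in\T$ and
$\langle\chi,\psi\rangle=\mu e^f|\psi|^2\not\equiv0$, so
$\psi'=\dt\cdot\chi\not\equiv0$.

It follows that there is a non-zero $\varphi\in\T$ with
$\varphi'=\frac c2\varphi$ for some real $c\neq0$. Its twistor equation reads
$$\n_Z\varphi=Z\cdot\big(-\tfrac c2\,\dt\cdot\varphi\big).$$
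This is \eqref{conf} with $0$ in place of $\mu$ and $-ct$ in place of $f$,
so $e^{-ct/2}\varphi$ is parallel for $e^{-2ct}h$.

(ii) Let $\sigma$ be the parallel spinor and put $\tau:=\dt\cdot\sigma$, so
that $\dt\cdot\tau=-\sigma$ and $\tau\perp\sigma$. Equation \eqref{conf},
with $\mu=0$, $f=-t$ and $\psi=e^{t/2}\sigma$, gives the first two of the
following relations, and multiplication by $\dt$ gives the other two:
$$\sigma'=0,\qquad\n_X\sigma=-\tfrac12X\cdot\tau,\qquad
\tau'=0,\qquad\n_X\tau=-\tfrac12X\cdot\sigma.$$
Consequently the non-zero spinors
$$\varphi:=e^{t/2}\sigma+e^{-t/2}\tau,\qquad
\chi:=-\tfrac12\big(e^{-t/2}\sigma+e^{t/2}\tau\big)$$
satisfy $\n_Z\varphi=Z\cdot\chi$, both for $Z=X$ and for $Z=\dt$. Since
$e^{\pm t}\mp\sinh t=\cosh t$, we have
$$\varphi+(\sinh t)\,\dt\cdot\varphi=-2(\cosh t)\,\chi.$$
Thus $\varphi$ solves \eqref{conf} with $\mu=-\frac12$ and $e^f=1/\cosh t$.
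\end{proof}

\section{Basics on almost Hermitian $6$-manifolds}\label{3}

On an almost Hermitian manifold $(N^6,h,J)$, the tensor $\n J$ has four
components under the unitary group \cite{gh}. The structure is of type
$W_1+W_4$ when the second and third vanish, and of type $W_4$ (locally
conformal K\"ahler) when the first vanishes as well. Both conditions are
conformally invariant. Type $W_1$, which means $(\n_ZJ)Z=0$ for all $Z$, is
the {\em nearly K\"ahler} condition. In that case $|\n J|$ is constant
\cite{gr}, and the structure is called {\em strict} if it is not K\"ahler.

The following result of Butruille and of Cleyton and Ivanov is also the
starting point of the proof in \cite{mo}.

\begin{epr}[\cite{jbb, ci}]\label{bci}
An almost Hermitian $6$-manifold $(N,h,J)$ is of type $W_1+W_4$ and not of
type $W_4$ if and only if $(N,e^{2f}h,J)$ is strict nearly K\"ahler for some
function $f$ on $N$.
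\end{epr}

Next comes Grunewald's description of nearly K\"ahler structures; for the
form used here see also \cite[Proposition 1.3]{ve} and
\cite[Section 3]{acfh}.

\begin{epr}[\cite{gru}]\label{gru}
A Riemannian $6$-manifold has a compatible strict nearly K\"ahler structure
if and only if it has a spin structure with a non-zero Killing spinor of
Killing number $\mu\in\RM\setminus\{0\}$.
\end{epr}

Neither completeness nor simple connectedness is required. The fundamental
form $\Omega$ and its differential define a global $\SU_3$-structure, which
provides both the spin structure and the spinor.

Finally, as in \cite[Proposition 3.3]{mo}, $(M^5,g)$ is called
{\em Sasaki-Einstein} when the holonomy group of its cone lies in $\SU_3$.
The group $\Spin_6\cong\SU_4$ acts on real spinors as on $\CM^4$, so the
stabilizer of a non-zero spinor is a copy of $\SU_3$; it is, up to
conjugation, the lift of $\SU_3\subset\SO_6$. The holonomy principle
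therefore gives:

\begin{epr}\label{se}
$(M^5,g)$ is Sasaki-Einstein if and only if its cone has a spin structure
with a non-zero parallel spinor.
\end{epr}

\section{Conformally nearly K\"ahler cylinders}\label{4}

We can now prove the theorem of Moroianu and Ornea.

\begin{ath}[{\cite[Theorem 5.1]{mo}}]\label{main}
Let $(M^5,g)$ be a compact Riemannian manifold and let
$(N,h):=(M\times\RM,g+dt^2)$. If $(N,h)$ has an almost Hermitian structure of
type $W_1+W_4$ and not of type $W_4$, then $g$ is Sasaki-Einstein up to a
constant factor. Conversely, if $g$ is Sasaki-Einstein up to a constant
factor, then $(N,h)$ has such a structure, and it also has a Vaisman
structure, that is, one of type $W_4$ with non-zero parallel Lee form.
\end{ath}

\begin{proof}
Given such a structure, Propositions \ref{bci} and \ref{gru} provide a spin
structure on $N$ and a metric $e^{2f}h$ to which Theorem \ref{spin}(i)
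applies. So the cone over $(M,c^2g)$ has a non-zero parallel spinor for some
$c\neq0$, and $c^2g$ is Sasaki-Einstein by Proposition \ref{se}.

For the converse, after rescaling $g$ and $t$ we may assume that $g$ is
Sasaki-Einstein. By Proposition \ref{se}, Theorem \ref{spin}(ii) and
Proposition \ref{gru}, the metric $(\cosh t)^{-2}h$ has a strict nearly
K\"ahler structure $J$. Then $(h,J)$ is of type $W_1+W_4$ and not of type
$W_4$. Moreover, the cone metric $e^{-2t}h$ is K\"ahler for some complex
structure $I$. The fundamental form $\Omega$ of $(h,I)$ therefore satisfies
$d\Omega=2\,dt\wedge\Omega$, and $dt$ is parallel, so $(h,I)$ is Vaisman.
\end{proof}

\noindent{\bf Remark.} The conventions in this statement are those of
\cite{mo}, and both are necessary. The constant factor, which appears in
\cite[Lemma 5.2]{mo}, is forced because the hypothesis is invariant under
rescaling of $g$. If ``Sasaki-Einstein'' is only taken to mean that the cone
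is Ricci-flat K\"ahler, then the first assertion holds a fortiori, and nothing
changes for simply connected $M$. The converse would then fail for
$\RM\mathrm{P}^5$, whose cylinder is not spin.

\section{Conformally Einstein products}\label{5}

This section is independent of the previous ones. The system \eqref{sys}
below and the use of Obata's theorem come from \cite{mo}, and the Ricci
tensor is isolated by differentiation as in \cite{cl, kr2}. Looking at a
maximum point on each slice removes the distinction of cases.

\begin{ath}[{\cite[Theorem 2.1]{mo}}]
Let $(M^n,g)$ be compact and not isometric to a round sphere. If the metric
$e^{2f}(g+dt^2)$ on $M\times\RM$ is Einstein with constant $\rho>0$, then $g$
is Einstein with positive scalar curvature and
$e^{2f}=\alpha^2\cosh^{-2}(\beta t+\gamma)$ for some real constants
$\alpha,\beta,\gamma$.
\end{ath}

\begin{proof}
Circles being excluded, we have $n\geq2$. Put $h:=g+dt^2$ and $u:=e^{-f}$. By
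\cite[1.159]{bes}, the Einstein condition reads
$$\rho h=u^2\Ric^h+(n-1)u\,\n du+\big(u\tr\n du-n|du|^2\big)h.$$
Its mixed components say that $u':=\partial u/\partial t$ depends only on
$t$. If $H$ denotes the Hessian of $u$ along the slices $M\times\{t\}$, then
$H'=0$, and the remaining components give
\begin{equation}\label{sys}
\rho=u\,(nu''+\tr H)-n|du|^2,\qquad u\,\Ric^g=(n-1)(u''g-H).
\end{equation}
At a maximum point of $u$ on a slice we have $H\leq0$. The first equation
then shows that $u''(t)>0$, and the second that $\Ric^g>0$ at that point.
Differentiating the second equation twice in $t$ gives
$u''\Ric^g=(n-1)u''''g$. Fixing $t$, we conclude that
$\Ric^g=(n-1)\beta^2g$ for a constant $\beta>0$.

The second equation now says that on each slice the function
$v:=u-u''/\beta^2$ has Hessian $-\beta^2vg$. By Obata's theorem \cite{ob}, a
complete manifold with a non-zero solution of this equation is a round
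sphere. Hence $v=0$, so $u$ depends only on $t$ and
$u=Ae^{\beta t}+Be^{-\beta t}$. The first equation in \eqref{sys} becomes
$\rho=4n\beta^2AB$. As $\rho$ and $u$ are positive, so are $A$ and $B$, and
$u=2\sqrt{AB}\cosh(\beta t+\gamma)$ with $e^{2\gamma}=A/B$.
\end{proof}

\end{document}
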